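\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cb}{M_0A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\SL}{\mathrm{SL}(2,\R)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Exponential failure of weak amenability]{Exponential failure of weak amenability for Lie groups,\\ with sharp rates in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
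\maketitle

\section{Approximate units and $\Lambda(G,E)$}

Throughout, Haar measures are left invariant, $\lambda$ denotes a left regular representation, and $\cD$ and $\cS$ denote spaces of test functions and of Schwartz functions. The constants implicit in $\lesssim$ and $\asymp$ depend only on the groups involved and on any neighborhoods of the identity that have been fixed.

\subsection{Multipliers and Schur norms}
For a locally compact group $G$, the Fourier algebra $A(G)$ consists of the matrix coefficients of $\lambda$; it is the predual of the group von Neumann algebra $VN(G)$. Its multipliers and its completely bounded multipliers form the algebras $MA(G)$ and $\cb(G)$. On $A(G)$ we have
\[
\|\varphi\|_{MA}\le\|\varphi\|_{\cb}\le\|\varphi\|_A,
\]
with equality if $G$ is amenable. All three norms are invariant under left and right translations, and none of them increases on restriction to a closed subgroup. If $G$ is a Lie group, then $\cD(G)$ embeds continuously in $A(G)$. We refer to \cite[\S1]{CDSW} and \cite[\S1]{CH} for this background.

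The \emph{Schur norm} $\|k\|_S$ of a kernel $k(x,y)$ is the infimum of $\sup_x\|\xi_x\|\sup_y\|\xi'_y\|$ over all Hilbert space factorizations $k(x,y)=\ip{\xi_x}{\xi'_y}$. Equivalently, it is the supremum of the trace norms of the matrices $(u_xk(x,y)v_y)$, where $u,v$ are finitely supported unit vectors in $\ell^2$. It is submultiplicative, and the norm of a block diagonal kernel is the supremum of the norms of its blocks. For continuous $\varphi$, the norm $\|\varphi\|_{\cb}$ is the Schur norm of $\varphi(y^{-1}x)$, and it is attained with continuous $\xi,\xi'$ (see \cite{BF}, \cite{J}). Three standard facts will be used repeatedly.

\begin{fact}\label{F1}
If $k(x,y)=\int a_x(\tau)b_y(\tau)k_\tau(x,y)\,d\tau$, then
\[
\|k\|_S\le\sup_x\|a_x\|_2\,\sup_y\|b_y\|_2\,\sup_\tau\|k_\tau\|_S.
\]
\end{fact}
\noindent This follows from the trace norm description and the Cauchy--Schwarz inequality.

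\begin{fact}\label{F2}
Let $\Omega$ be a compact subset of a manifold $M$, and let $V$ be a finite-dimensional real vector space, possibly zero. The Schur norm of the kernel $((v,l),(v',l'))\mapsto F(l,l')(v-v')$ on $V\times\Omega$ is a continuous seminorm of $F\in C^\infty(M\times M;\cS(V))$.
\end{fact}
\noindent To see this, use a partition of unity, Fourier series in $(l,l')$, and Fourier inversion on $V$.

\begin{fact}\label{F3}
Let $\Sigma$ be a compact subset of an amenable Lie group $P$, and let $\epsilon>0$. There are a nonnegative $f_1\in\cD(P)$ and a characteristic function $f_2$ of a compact set such that $\|f_1\|_2\|f_2\|_2\le1+\epsilon$ and $\ip{\lambda(p)f_1}{f_2}=1$ for all $p\in\Sigma$.
\end{fact}
\noindent Indeed, let $w\in\cD(P)$ be a probability density with support $W$. Leptin's condition (see \cite{Pier}) gives a compact $F$ of positive measure with $|\Sigma WF|\le(1+\epsilon)|F|$. Take $f_1=|F|^{-1}w*1_F$ and $f_2=1_{\Sigma WF}$.

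\subsection{The cost of a cut-off function}
For a compact set $E\subset G$ put
\[
\Lambda(G,E)=\inf\{\|\varphi\|_{\cb}:\varphi\in A(G),\ \varphi=1\text{ on }E\},
\]
and define $\Lambda_M(G,E)\le\Lambda(G,E)$ in the same way with the norm of $MA(G)$.

The Cowling--Haagerup constant $\Lambda(G)$ is the infimum of the $\cb$-bounds of approximate units of $A(G)$, and $G$ is \emph{weakly amenable} if $\Lambda(G)<\infty$. Let $(\varphi_j)$ be an approximate unit and let $u\in A(G)$ equal $1$ near $E$. Then $\varphi_j+(1-\varphi_j)u$ equals $1$ near $E$, and $(1-\varphi_j)u\to0$ in $A(G)$. Together with \cite[Prop.~1.1]{CH} this gives
\[
\Lambda(G)=\sup_E\Lambda(G,E).
\]
It also shows that on a Lie group some $\varphi\in\cD(G)$ equal to $1$ near $E$ has $\|\varphi\|_{\cb}\le\Lambda(G)+\epsilon$. Likewise, if $A(G)$ has an approximate unit bounded in $MA(G)$, then $\sup_E\Lambda_M(G,E)<\infty$.

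The constant $\Lambda$ is multiplicative on direct products, does not increase on closed subgroups, and is unchanged on factoring out a compact normal subgroup. For a simple Lie group of real rank one with finite center it equals $2n-1$ if the Lie algebra is $\fr{sp}(1,n)$, $21$ if it is $\fr f_{4(-20)}$, and $1$ otherwise \cite{CH}.

\subsection*{From non-existence to rates of growth}
Building on work of Haagerup \cite{H} and Dorofaeff \cite{D}, Cowling, Dorofaeff, Seeger and Wright \cite{CDSW} computed $\Lambda(G)$ for connected Lie groups whose Levi factor has finite center. Such a group is weakly amenable exactly when each noncompact simple factor has real rank one and centralizes the radical; otherwise $\sup_E\Lambda_M(G,E)=\infty$. Ozawa \cite{O2} then showed that an amenable closed normal subgroup of a weakly amenable group carries a mean invariant under translations and conjugations. Knudby used this to characterize weak amenability for simply connected Lie groups, and stated the expectation that the same criterion holds for all connected ones \cite{K1}; he treated the semisimple groups in \cite{K2}.

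We ask how fast $\Lambda_M(G,E)$ and $\Lambda(G,E)$ grow. For simple groups of higher rank, exponential lower bounds are implicit in the disproof of the approximation property \cite{LS}, \cite{HL}. That route is closed when no simple factor has higher rank, since such groups do have the approximation property \cite{HKL}. The principal examples in \cite{CDSW} are of this kind. They are the groups $G_n=\SL\ltimes\mathrm H^n$, where $\SL$ acts irreducibly on the Heisenberg group $\mathrm H^n$ of dimension $2n+1$ modulo its center. For $E=\{A\in\SL:\|A\|\le R\}$, the oscillatory integral estimates of \cite{CDSW} yield a lower bound of order $\log R/\log\log R$. We shall see that the true order is $R^{1/2}$ for $n\ge2$. More generally, we find the exact exponent for every connected Lie group without simple factors of higher rank.

Let $G$ be a connected Lie group, with Levi decomposition $\fr g=\fr s\oplus\fr r$. Let $\fr s_1,\dots,\fr s_m$ be the \emph{noncompact} simple ideals of $\fr s$, with Cartan decompositions $\fr s_i=\fr k_i\oplus\fr p_i$ and adjoint groups $\bar S_i$. Let $\fr q$ be the sum of $\fr r$ and the compact ideals of $\fr s$. The action on $\fr g/\fr q$ maps $G$ onto $\bar G=\prod\bar S_i$. Thus $G$ acts on the symmetric space $X_i$ of $\bar S_i$, with base point $o_i$, and we write $|g|_i=d(o_i,go_i)$. Put
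\[
J=\{i:\fr s_i\text{ has real rank at least two, or }[\fr s_i,\fr r]\ne0\},
\qquad r(E)=\max_{g\in E}\sum_{i\in J}|g|_i.
\]
Write $\tr_+$ for the sum of the positive eigenvalues. If $\fr s_i$ has real rank one, choose $H_i\in\fr p_i$ with $|\exp H_i|_i=1$, and set
\[
\rho_i=\tfrac12\tr_+(\ad H_i|_{\fr s_i}),\qquad
\gamma_i=\tr_+(\ad H_i|_{\fr r}),\qquad
\kappa_i=\tfrac12\min\{\rho_i,\gamma_i\}.
\]
As $\fr s_i$ is simple, $\kappa_i>0$ if and only if $i\in J$. If all the $\fr s_i$ have real rank one, put
\[
\kappa(g)=\sum_i\kappa_i|g|_i,\qquad\kappa(E)=\max_{g\in E}\kappa(g).
\]

\begin{main}
Let $G$ be any connected Lie group, and let $U$ be a compact neighborhood of the identity. There are constants $c,C>0$ such that the following hold for every nonempty compact set $E\subset G$.
\begin{enumerate}
\item[(i)] If $J$ is empty, then $G$ is weakly amenable and $\Lambda(G)=\prod_{i}\Lambda(\bar S_i)$.
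\item[(ii)] In all cases,
\[
c\,e^{c\,r(E)}\le\Lambda_M(G,UEU)\le\Lambda(G,UEU)\le C\,e^{C\,r(E)}.
\]
\item[(iii)] If every $\fr s_i$ has real rank one, then
\[
c\,(1+\kappa(E))^{-m/2}e^{\kappa(E)}\le\Lambda_M(G,UEU)\le\Lambda(G,UEU)\le C\,(1+\kappa(E))^{2m}e^{\kappa(E)}.
\]
\end{enumerate}
\end{main}

Parts (i) and (ii) contain the main theorem of \cite{CDSW}, with no hypothesis on the center. They also give a gap: on the balls $U^n$, the quantities $\Lambda_M(G,U^n)$ and $\Lambda(G,U^n)$ are either both bounded or both of exponential growth. In particular, a connected Lie group that has cut-off functions of polynomially growing norm, the \emph{tame cuts} of Battseren \cite{B}, is weakly amenable. Both terms in the definition of $\kappa_i$ occur: for $\mathrm{SO}_0(1,n)\ltimes(\R^{n+1})^k$, with curvature $-1$, one gets $\kappa_1=\min\{(n-1)/4,\,k/2\}$.

When the action on the radical is large enough, the powers of $1+\kappa(E)$ can be removed. We drop the index $i$ when $m=1$.

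\begin{thm}\label{exact}
Let $G=S\ltimes N$, where $S$ is connected and simple, of real rank one and with finite center, and $N$ is a connected, simply connected nilpotent Lie group. Suppose that $\gamma>2\rho$. If $E$ is compact and $\{s\in S:|s|=t\}\subset E\subset\{g\in G:|g|\le t\}$, then
\[
\Lambda_M(G,E)\asymp\Lambda(G,E)\asymp e^{\rho t/2}.
\]
\end{thm}

For $G_n$ we may take $|A|=2\log\|A\|$, so that $\rho=1/2$ and $\gamma=n^2/2$. This gives the order $R^{1/2}$ announced above for $n\ge2$. We do not determine the exact exponent in the presence of a factor of higher rank, and the powers of $1+\kappa(E)$ in (iii) are not optimal.

\emph{Plan of the paper.} Section~2 contains the lower bounds in (ii) and (iii). They come from a pointwise inequality: the \emph{square} of a multiplier is dominated by a matrix coefficient of the conjugation representation on the nilradical. In Section~3 we construct multipliers on linear semidirect products that match this loss of a square root. In Section~4 we transfer them to arbitrary connected Lie groups and finish the proof of the Main Theorem. Theorem~\ref{exact} is proved in Section~5.

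\section{Domination by the conjugation representation}

\subsection{A pointwise inequality}
Let $N$ be an amenable, unimodular, closed normal subgroup of a locally compact group $G$. Define the representation $\sigma$ of $G$ on $L^2(N)$ by $\sigma(g)f(n)=c(g)f(g^{-1}ng)$, with $c(g)>0$ chosen to make $\sigma(g)$ unitary. Then $\theta_g(T)=\sigma(g)T\sigma(g)^*$ is an automorphism of $VN(N)$, and $\theta_g(\lambda(n))=\lambda(gng^{-1})$.

The next two results are a quantitative counterpart of Ozawa's theorem. The use of normal functionals on $VN(N)$ and of the Powers--St\o rmer inequality in this setting comes from \cite{O2}. The argument there concerns an optimally chosen net; here we treat a single function.

\begin{lem}\label{states}
Let $\varphi\in A(G)$ with $\|\varphi\|_{\cb}\le1$. There are normal states $\alpha,\beta$ on $VN(N)$ such that, for all $g\in G$ and all $T\in VN(N)$ with $0\le T\le1$,
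\[
|\varphi(g)|^2\le2\alpha(T)+2\beta(\theta_g(1-T)).
\]
\end{lem}

\begin{proof}
The functions $n\mapsto\varphi(gn)$ and $n\mapsto\varphi(ng)$ lie in $A(N)$, so they define normal functionals $\mu_g$ and $\nu_g$ on $VN(N)$. We have $\mu_g=\nu_g\circ\theta_g$ and $\mu_g(1)=\varphi(g)$.

Write $\varphi(y^{-1}x)=\ip{\xi(x)}{\xi'(y)}$, with $\xi,\xi'$ continuous and of norm at most $1$. Let $\mathbf m$ be a right invariant mean on $N$, and put $\omega(n')=\mathbf m_n\ip{\xi(nn')}{\xi(n)}$. If $a=\sum c_jn_j$ is in the group algebra $\mathbb C[N]$, then for every $n\in N$,
\[
\mu_g(\lambda(a))=\Bigl\langle\sum c_j\xi(nn_j),\,\xi'(ng^{-1})\Bigr\rangle.
\]
Consequently
\begin{equation}\label{cs}
|\mu_g(\lambda(a))|^2\le\mathbf m_n\Bigl\|\sum c_j\xi(nn_j)\Bigr\|^2=\omega(a^*a).
\end{equation}
Thus $\omega$ is positive definite on the discrete group $N_d$ underlying $N$, and $\omega(e)\le1$. It extends to a normal positive functional on $\mathcal A=C^*(N_d)^{**}$, while $\lambda$ extends to a normal homomorphism of $\mathcal A$ onto $VN(N)$. By Kaplansky's density theorem, $|\mu_g(\lambda(a))|^2\le\omega(a^*a)$ for all $a\in\mathcal A$. Now $\lambda$ maps a direct summand of $\mathcal A$ isomorphically onto $VN(N)$. Restricting $\omega$ to this summand, and enlarging it to a state, we obtain a normal state $\alpha$, \emph{independent of $g$}, with $|\mu_g(T)|^2\le\alpha(T^*T)$.

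The same argument applied to $x\mapsto\overline{\varphi(x^{-1})}$ gives a normal state $\beta$ with $|\nu_g(T)|^2\le\beta(TT^*)$. It remains to write $\varphi(g)=\mu_g(T)+\nu_g(\theta_g(1-T))$ and to use $T^2\le T$ and $(1-T)^2\le1-T$.
\end{proof}

\begin{prop}\label{dom}
For each $\varphi\in A(G)$ there are unit vectors $u,v\in L^2(N)$ such that
\[
|\varphi(g)|^2\le2\|\varphi\|_{\cb}^2\,\ip{\sigma(g)u}{v}\qquad\forall g\in G.
\]
\end{prop}

\begin{proof}
Suppose that $\|\varphi\|_{\cb}=1$. The algebra $VN(N)$ is in standard form on $L^2(N)$. Its positive cone is the closure of $\{f*f^*:f\in C_c(N)\}$, and is preserved by $\sigma(g)$. By \cite[Lemma~2.10]{Hst}, each normal state $\alpha$ is the vector state of a unique $u_\alpha$ in the cone, and the Powers--St\o rmer inequality $\|u_\alpha-u_{\alpha'}\|^2\le\|\alpha-\alpha'\|$ holds. Let $u=u_\alpha$ and $v=u_\beta$, with $\alpha,\beta$ as in Lemma~\ref{states}. Then $\beta\circ\theta_g$ corresponds to $\sigma(g)^*v$. If $T$ is the support projection of the negative part of $\alpha-\beta\circ\theta_g$, then
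\[
\alpha(T)+\beta(\theta_g(1-T))=1-\tfrac12\|\alpha-\beta\circ\theta_g\|\le1-\tfrac12\|u-\sigma(g)^*v\|^2=\ip{\sigma(g)u}{v}.\qedhere
\]
\end{proof}

\subsection{Smoothing a multiplier}
From now on $G$ is a connected Lie group. Let $Q$ be the analytic subgroup with Lie algebra $\fr q$. It is amenable, and it is the identity component of the kernel of $G\to\bar G$. This kernel is also amenable, since modulo $Q$ it is a discrete normal subgroup of a connected group. Let $P$ be the inverse image in $G$ of the solvable Iwasawa subgroup of $\bar G$. Then
\begin{equation}\label{POm}
G=P\Omega,\qquad P\text{ closed and amenable},\quad\Omega\text{ compact}.
\end{equation}

\begin{lem}\label{smooth}
Let $W$ be a compact symmetric neighborhood of the identity. For $\varphi\in A(G)$ define $\varphi^\sharp\in A(G)$ by $\varphi^\sharp(x)=|W|^{-2}\iint_{W\times W}\varphi(w'^{-1}xw)\,dw\,dw'$. Then $\|\varphi^\sharp\|_{\cb}\lesssim\|\varphi\|_{MA}$.
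\end{lem}

\begin{proof}
Write $x=p_x\omega_x$ as in \eqref{POm}. Then
\[
\varphi^\sharp(y^{-1}x)=|W|^{-2}\iint_{\Omega W\times\Omega W}1_W(\omega_x^{-1}w)\,1_W(\omega_y^{-1}w')\,\varphi(w'^{-1}p_y^{-1}p_xw)\,dw\,dw'.
\]
For fixed $w,w'$, the Schur norm of the integrand is at most the $\cb(P)$-norm of $p\mapsto\varphi(w'^{-1}pw)$. As $P$ is amenable, this equals the $MA(P)$-norm, which is at most $\|\varphi\|_{MA(G)}$.
\end{proof}

Let $K$ be the analytic subgroup of $G$ with Lie algebra $\bigoplus\fr k_i$. It need not be compact, but $\Ad K$ is, because linear semisimple groups have finite center. Let $\fr a$ be a maximal abelian subspace of $\bigoplus\fr p_i$ containing the $H_i$. By the Cartan decomposition, and since $Q$ is normal, each $g\in G$ can be written as
\begin{equation}\label{KAQK}
g=k\exp(Y)\,q\,k',\qquad k,k'\in K,\quad q\in Q,
\end{equation}
with $Y$ in a fixed closed Weyl chamber of $\fr a$.

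\subsection{Factors of real rank one}
In this subsection every $\fr s_i$ has real rank one. Let $\bar K_i$ be the stabilizer of $o_i$ in $\bar S_i$, and let $b_i$ be a Busemann function on $X_i$ vanishing at $o_i$. Consider the spherical functions
\[
\Xi_i(s)=\int_{\bar K_i}e^{-2\kappa_ib_i(kso_i)}\,dk,\qquad\Xi=\prod_i\Xi_i,
\]
which we also regard as functions on $G$. If $\kappa_i=0$ then $\Xi_i=1$. In general, Harish-Chandra's estimate for the case $2\kappa_i=\rho_i$ (see \cite[\S4.6]{GV}) and the inequality $|b_i(x)|\le d(o_i,x)$ give
\begin{equation}\label{sph}
e^{-2\kappa_i|s|_i}\le\Xi_i(s)\lesssim(1+|s|_i)\,e^{-2\kappa_i|s|_i}.
\end{equation}
The following is the spectral radius argument of Cowling, Haagerup and Howe \cite{CHH}.

\begin{lem}\label{spec}
Let $\pi$ be a unitary representation of a Lie group $G'$, and let a continuous homomorphism $G'\to\bar G$ be given. Suppose that $|\ip{\pi(g)f}{f}|\le C_f\,\Xi(g)$ for a dense set of vectors $f$. Let $\nu$ be a compactly supported positive measure on $G'$ whose image in $\bar G$ is dominated by a finite, compactly supported measure $\omega$ that is bi-invariant under $\prod\bar K_i$. Then $\|\pi(\nu)\|\le\int\Xi\,d\omega$. The same holds with $\bar S_i,\Xi_i$ in place of $\bar G,\Xi$.
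\end{lem}

\begin{proof}
Integration against $\Xi$ is multiplicative on bi-invariant measures, and $\Xi(g^{-1})=\Xi(g)>0$. Hence $\ip{(\pi(\nu)^*\pi(\nu))^jf}{f}\le C_f(\int\Xi\,d\omega)^{2j}$ for all $j$. The spectral measure of $f$ for $\pi(\nu)^*\pi(\nu)$ is therefore carried by $[0,(\int\Xi\,d\omega)^2]$, and such $f$ are dense.
\end{proof}

Let $N$ be the nilradical of $G$, and recall that $[\fr g,\fr r]\subset\fr n$. The maximal compact subgroup $T_0$ of $N$ is a torus, central in $G$, and $N/T_0$ is simply connected (see the proof of \cite[Prop.~8.2]{CDSW}). Let $\fr n'$ be the Lie algebra of $N/T_0$. As modules over $\bigoplus\fr s_i$, the spaces $\fr r$ and $\fr n'$ differ only by trivial summands. For $Y\in\fr a$ put $\gamma(Y)=\tr_+(\ad Y|_{\fr r})$; this is half the sum of the absolute values of the eigenvalues. Its role in the decay of linear actions is familiar from Benoist and Kobayashi \cite{BK}.

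\begin{lem}\label{decay}
For all real $t_1,\dots,t_m$,
\begin{equation}\label{super}
\gamma\Bigl(\sum t_iH_i\Bigr)\ge2\sum\kappa_i|t_i|.
\end{equation}
Moreover, if $f,f'\in C_c(N)$ and $g$ is as in \eqref{KAQK}, then
\begin{equation}\label{coef}
|\ip{\sigma(g)f}{f'}|\le C_{f,f'}\,e^{-\gamma(Y)}\le C_{f,f'}\,\Xi(g).
\end{equation}
\end{lem}

\begin{proof}
The exponential map identifies the $T_0$-invariant functions in $L^2(N)$ with $L^2(\fr n')$, on which $\sigma$ comes from the linear action $\Ad$. Give $\fr n'$ an inner product for which each $\fr k_i$ acts by skew and each $\fr p_i$ by symmetric operators. Let $\Gamma$ be the Gaussian $e^{-|\cdot|^2/2}$, normalized in $L^2(\fr n')$. If the $e^{y_j}$ are the singular values of $\Ad g$ on $\fr n'$, then
\begin{equation}\label{gauss}
\ip{\sigma(g)\Gamma}{\Gamma}=\prod_j(\cosh y_j)^{-1/2}\asymp\exp\Bigl(-\tfrac12\sum_j|y_j|\Bigr).
\end{equation}
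Each $f\in C_c(N)$ is bounded by a multiple of $\Gamma$, and $\sigma(g)$ preserves positivity. So $|\ip{\sigma(g)f}{f'}|$ is bounded by a multiple of \eqref{gauss}.

Let $S_i'$ be the analytic subgroup of $\Ad G$ corresponding to $\fr s_i$, and $K_i'$ its compact subgroup corresponding to $\fr k_i$. For $s\in S_i'$ the expression \eqref{gauss} is comparable to $e^{-\gamma_i|s|_i}\le\Xi_i(s)$. Let $\nu_i$ be the $K_i'$-bi-invariant probability measure on $K_i'\Ad(\exp t_iH_i)K_i'$. By Lemma~\ref{spec}, $\|\sigma(\nu_i)\|\le\Xi_i(\exp t_iH_i)$ on $L^2(\fr n')$. The groups $S_i'$ commute, and $\Gamma$ is fixed by every $K_i'$. Hence, with $Y=\sum t_iH_i$,
\[
e^{-\gamma(Y)}\le\ip{\sigma(\exp Y)\Gamma}{\Gamma}=\ip{\sigma(\nu_1)\cdots\sigma(\nu_m)\Gamma}{\Gamma}\lesssim\prod_i(1+|t_i|)\,e^{-2\kappa_i|t_i|}.
\]
Replacing $Y$ by large multiples of itself proves \eqref{super}. The second inequality in \eqref{coef} follows from this and \eqref{sph}.

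For the first, note that $\Ad g$ and $\Ad(\exp(Y)q)$ have the same singular values. Let the $\mu_j$ be the eigenvalues of the latter operator. Weyl's inequalities, applied to it and to its inverse, give $\sum|y_j|\ge\sum\bigl|\log|\mu_j|\bigr|$. The $\mu_j$ can be computed on the graded space $V$ of the descending central series of $\fr n'$. On $V$ the element $q$ commutes with each $\fr s_i$, because $[\fr s_i,\fr q]\subset\fr n$ and $\fr n$ acts trivially. An element of $K$ that sends $Y$ to $-Y$ interchanges the eigenspaces $V_y$ and $V_{-y}$ of $\ad Y$ and commutes with $q$. Thus $q$ has the same eigenvalues on $V_y$ and on $V_{-y}$. Since $|y+c|+|-y+c|\ge2|y|$ for real $c$, we conclude that $\sum\bigl|\log|\mu_j|\bigr|\ge2\gamma(Y)$.
\end{proof}

\begin{prop}\label{low1}
If $g\in G$ and $\varphi\in A(G)$ equals $1$ on $UgU$, then
\[
\|\varphi\|_{MA}\gtrsim\Xi(g)^{-1/2}\gtrsim(1+\kappa(g))^{-m/2}e^{\kappa(g)}.
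\]
\end{prop}

\begin{proof}
Choose $W$ in Lemma~\ref{smooth} with $W^2\subset U$, so that $\varphi^\sharp=1$ on $WgW$. Let $m_W$ be normalized Haar measure on $W$, and let $\nu=m_W*\delta_g*m_W$. The image of $m_W$ in $\bar G$ has a bounded density with compact support, so it is dominated by a fixed finite, compactly supported, bi-invariant measure $\omega_0$. If $\bar g$ is the image of $g$, then the image of $\nu$ is dominated by $\omega_0*\delta_{\bar g}*\omega_0$. Lemmas~\ref{spec} and~\ref{decay} give $\|\sigma(\nu)\|\le(\int\Xi\,d\omega_0)^2\,\Xi(g)$. By Proposition~\ref{dom} and Lemma~\ref{smooth},
\[
1=\int|\varphi^\sharp|^2\,d\nu\le2\|\varphi^\sharp\|_{\cb}^2\|\sigma(\nu)\|\lesssim\|\varphi\|_{MA}^2\,\Xi(g).
\]
Now apply \eqref{sph} to the factors with $\kappa_i>0$.
\end{proof}

\subsection{Factors of higher rank}
We now drop the assumption on the ranks.

\begin{prop}\label{low2}
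There is $c>0$ such that $\|\varphi\|_{MA}\gtrsim\exp(c\sum_{i\in J}|g|_i)$ whenever $g\in G$ and $\varphi\in A(G)$ equals $1$ on $UgU$.
\end{prop}

\begin{proof}
Write $g$ as in \eqref{KAQK}. If $\fr s_i$ has real rank one, put $\fr h_i=\fr s_i$. Otherwise choose a simple restricted root $\alpha_i$ of $\fr s_i$ for which $\alpha_i(Y)$ is largest, so that $\alpha_i(Y)\gtrsim|g|_i$. Let $\fr h_i$ be the standard parabolic subalgebra whose Levi part has $\alpha_i$ as its only simple root. This Levi part has exactly one noncompact simple ideal $\fr s_i'$, which has real rank one. The ideal $\fr s_i'$ acts nontrivially on the nilradical of $\fr h_i$, because some other simple root is not orthogonal to $\alpha_i$. The element $\exp Y$ moves the base point of the symmetric space of $\fr s_i'$ by a fixed positive multiple of $\alpha_i(Y)$.

The analytic subgroup $G_1$ with Lie algebra $\bigoplus\fr h_i\oplus\fr q$ is closed, being the identity component of the inverse image of a parabolic subgroup of $\bar G$. Only finitely many groups $G_1$ arise as $g$ varies. All noncompact simple factors of $G_1$ have real rank one. The element $h=\exp(Y)q$ lies in $G_1$, and the function $\kappa$ of $G_1$ satisfies $\kappa(h)\gtrsim\sum_{i\in J}|g|_i$.

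Since $\Ad K$ is compact, there is a compact neighborhood $U_1$ of the identity in $G_1$ with $kU_1k^{-1}\subset U$ for all $k\in K$. The function $x\mapsto\varphi(kxk')$ lies in $A(G_1)$, equals $1$ on $U_1hU_1$, and has multiplier norm at most $\|\varphi\|_{MA(G)}$. Apply Proposition~\ref{low1} to it.
\end{proof}

Propositions~\ref{low2} and~\ref{low1} are the lower bounds in parts (ii) and (iii) of the Main Theorem.

\section{Multipliers on linear semidirect products}

If a connected Lie group $L$ acts linearly on a real vector space $V$, we write $\cE(V\rtimes L)$ for the space of functions $\varphi(v,l)$ that are smooth and compactly supported as maps from $L$ to $\cS(V)$. Fix an even function $\eta\in\cD(-1,1)$ with $\sum_{n\in\Z}\eta(t-n)=1$; thus $\eta=1$ near $0$.

In this section $S$ is a connected simple Lie group of real rank one with finite center, and $X$, $o$, $H$, $\rho$ and $|s|$ have the same meaning as before. There is one construction for each term in the definition of $\kappa_i$.

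\begin{prop}\label{PA}
Let $S$ act linearly on $V$, and put $\gamma=\tr_+(H|_V)$. For each integer $n\ge0$ there is $\varphi_n\in\cE(V\rtimes S)$ with
\[
\varphi_n(0,s)=\eta(|s|-n),\qquad\|\varphi_n\|_{\cb}\lesssim(1+n)\,e^{\gamma n/2}.
\]
\end{prop}

\begin{prop}\label{PB}
Let $L\times S$ act linearly on $V$, and let $\varphi\in\cE(V\rtimes L)$. For each integer $n\ge0$ there is $\varphi_n\in\cE(V\rtimes(L\times S))$ with
\[
\varphi_n(0,l,s)=\varphi(0,l)\,\eta(|s|-n),\qquad\|\varphi_n\|_{\cb}\lesssim e^{\rho n/2}\,\|\varphi\|_{\cb}.
\]
\end{prop}

Both rest on the same lemma, which we prove first.

\subsection{Kernels supported on a shell}
A ball of radius $r$ in $X$ has volume $\lesssim e^{2\rho r}$. Write $|x|=d(o,x)$. We use two consequences of the thinness of triangles in $X$ (see \cite[III.H.1]{BH}).
\begin{enumerate}
\item[(H1)] If $d(x,z)+d(z,y)\le d(x,y)+C$, then $z$ is within a distance depending only on $C$ of the point of $[x,y]$ at distance $\min\{d(x,z),d(x,y)\}$ from $x$. In particular, $B(x,r)\cap B(y,r')$ has bounded diameter if $r+r'\le d(x,y)+C$.
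\item[(H2)] Let $a^*=\frac12(d(x,y)+|x|-|y|)$. The point of $[x,o]$ at distance $a^*$ from $x$ and the point of $[y,o]$ at distance $d(x,y)-a^*$ from $y$ are a bounded distance apart.
\end{enumerate}
For $x=so$ put $D_x=\Ad(s)\Ad(s)^T$, the transpose being taken for the inner product defined by the Cartan involution. Then
\begin{equation}\label{trace}
\tr(D_xD_y^{-1})=F(d(x,y)),\qquad F(t)=\tr e^{2t\ad H}.
\end{equation}
Let $\mu$ be the largest eigenvalue of $\ad H$. For $t\ge1$, the function $F$ and each of its derivatives are comparable to $e^{2\mu t}$.

Our kernels live on a set equipped with a map to $X$, and distances refer to the images in $X$. Given $C_0$, a point $z\in X$ and integers $0\le a\le n$, let
\[
R_n(z,a)=\{(x,y):d(x,z)\le a+C_0,\ d(y,z)\le n-a+C_0,\ |d(x,y)-n|\le1\}.
\]
On this set we also have
\begin{equation}\label{far}
d(x,z)\ge a-C_0-1,\qquad d(y,z)\ge n-a-C_0-1.
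\end{equation}
The decomposition in the next proof is modeled on the one used by Ozawa for hyperbolic groups \cite{O1}.

\begin{lem}\label{shell}
There are constants $C_0$ and $\ell$, depending only on $X$, with the following property. Let $n\ge2$, and suppose that on each $R_n(z,a)$ the kernel $k$ agrees with some kernel of Schur norm at most $M_a$. Then
\[
\|\psi(d(x,y))\,k(x,y)\|_S\lesssim\|\psi\|_{C^\ell}\sum_{a=0}^nM_a\qquad\forall\psi\in\cD(n-1,n+1).
\]
\end{lem}

\begin{proof}
First we claim that, for any fixed $C_0$, the kernel $\psi(d(x,y))$ has Schur norm $\lesssim\|\psi\|_{C^\ell}$ on the rectangle
\begin{equation}\label{rect}
B(z,a+C_0)\times B(z,n-a+C_0).
\end{equation}
We may take $z=o$. The matrices $A_x=e^{-2\mu a}D_x$ and $B_y=e^{-2\mu(n-a)}D_y^{-1}$ then lie in a fixed compact set. On $[n-1,n+1]$ the derivatives of $e^{-2\mu n}F$ are bounded and the first is bounded below, uniformly in $n$. By \eqref{trace}, $\psi(d(x,y))=\Psi(\tr A_xB_y)$ with $\|\Psi\|_{C^\ell}\lesssim\|\psi\|_{C^\ell}$. The claim follows from Fact~\ref{F2} with $V=0$, if $\ell$ is large enough.

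Now split the kernel according to the value $j$ of $\lfloor|x|\rfloor-\lfloor|y|\rfloor$. Only $|j|\le n+2$ occurs, and the characteristic function of each value is block diagonal, of Schur norm at most $1$. Fix $j$, and let $a$ be an integer in $[0,n]$ nearest to $(n+j)/2$. Each $a$ arises from boundedly many $j$.

Let $x(a)$ be the point of $[x,o]$ at distance $\min\{a,|x|\}$ from $x$. For the pairs under consideration, $|d(x,y)-n|\le1$ and $|a-a^*|\le3$. So (H2) gives $d(x(a),y(n-a))\le C_1$. Choose a maximal $1$-separated set $\mathcal N\subset X$ and a map $\pi:X\to\mathcal N$ that moves points by at most $1$. The pairs $(z,z')\in\mathcal N^2$ with $d(z,z')\le C_1+2$ form a bipartite graph of bounded degree, which can be partitioned into boundedly many matchings.

For each matching, restrict $\psi(d)k$ to the pairs $(x,y)$ for which $(\pi(x(a)),\pi(y(n-a)))$ belongs to the matching. The result is block diagonal. The block indexed by $(z,z')$ lies in \eqref{rect} with $C_0=C_1+3$, so it has Schur norm $\lesssim\|\psi\|_{C^\ell}M_a$ by the claim and the hypothesis. Add over the matchings, multiply by the characteristic function of the value $j$, and sum over $j$.
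\end{proof}

\subsection{Proof of Proposition~\ref{PA}}
Give $V$ an inner product for which $\fr k$ is skew and $\fr p$ is symmetric. Take a radial $h\in\cD(V)$ with $0\le h\le1$, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. For $x=(v,s)$ define $\xi_x\in L^2(V)$ by
\[
\xi_x(\zeta)=e^{i\ip{v}{\zeta}}h(s^T\zeta).
\]
This is the orbit of $h$ under a unitary representation of $V\rtimes S$. Hence $\ip{\xi_x}{\xi_y}=k_0(y^{-1}x)$, where $k_0(x)=\ip{\xi_x}{h}$, and $k_0$ is smooth in $s$ with values in $\cS(V)$.

For $z=so$ write $|\zeta|_z=|s^T\zeta|$. Diagonalizing $H$, we find that for each fixed $C>0$
\begin{equation}\label{vol}
\operatorname{vol}\{\zeta:|\zeta|_z\le C,\ |\zeta|_{z'}\le C\}\asymp e^{-\gamma d(z,z')}.
\end{equation}
We have $k_0(0,s)=\Phi(|s|)$, where $\Phi(t)=\int h(e^{tH}\zeta)h(\zeta)\,d\zeta$. Differentiation in $t$ replaces the first $h$ by another test function. So \eqref{vol} gives $\Phi(t)\asymp e^{-\gamma t}$ and $|\Phi^{(j)}(t)|\le C_je^{-\gamma t}$ for $t\ge0$. Put
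\[
\psi_n(t)=\eta(t-n)/\Phi(t),\qquad\varphi_n(v,s)=\psi_n(|s|)\,k_0(v,s).
\]
For $n\le1$ the required bound holds because $\psi_n(|\cdot|)\in\cD(S)$. For $n\ge2$ we have $\|\psi_n\|_{C^\ell}\lesssim e^{\gamma n}$.

Let $(x,y)\in R_n(z,a)$ and $\xi_x(\zeta)\xi_y(\zeta)\ne0$. Along a geodesic, $w\mapsto|\zeta|_w^2$ is a sum of exponentials with nonnegative coefficients, so it is convex. Hence $|\zeta|_w\le2$ for $w\in[x,y]$, and $|\zeta|_z\le C_2$ by (H1). Thus $\ip{\xi_x}{\xi_y}$ is unchanged on $R_n(z,a)$ if we multiply both vectors by the characteristic function of $\{|\zeta|_z\le C_2\}$, and replace each by $0$ when its inequality in \eqref{far} fails. By \eqref{vol}, the new vectors have norms $\lesssim e^{-\gamma a/2}$ and $\lesssim e^{-\gamma(n-a)/2}$. We may therefore take $M_a\lesssim e^{-\gamma n/2}$ in Lemma~\ref{shell}, and $\|\varphi_n\|_{\cb}\lesssim(1+n)e^{\gamma n/2}$. \qed

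\subsection{Proof of Proposition~\ref{PB}}
We begin with a construction that applies to any connected Lie group $T$ such that $L\times T$ acts linearly on $V$. Let $f_1\in\cD(T)$ be real, and let $f_2$ be real, bounded, measurable and compactly supported. Define $\tilde\varphi\in\cE(V\rtimes(L\times T))$ by
\[
\tilde\varphi(v,l,t)=\int_Tf_1(t^{-1}\tau)f_2(\tau)\,\varphi(\tau^{-1}v,l)\,d\tau.
\]
Writing $x=g_xt_x$ with $g_x\in V\rtimes L$ and $t_x\in T$, we have
\begin{equation}\label{ind}
\tilde\varphi(y^{-1}x)=\int_Tf_1(t_x^{-1}\tau)f_2(t_y^{-1}\tau)\,\varphi(\tau^{-1}g_y^{-1}g_x\tau)\,d\tau.
\end{equation}
By Fact~\ref{F1},
\begin{equation}\label{ext}
\tilde\varphi(0,l,t)=\varphi(0,l)\,\ip{\lambda(t)f_1}{f_2},\qquad
\|\tilde\varphi\|_{\cb}\le\|f_1\|_2\|f_2\|_2\|\varphi\|_{\cb}.
\end{equation}

Now take $T=S$ and $f_1(\tau)=f_2(\tau)=\chi(|\tau|-n/2)$. Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$. Then $\ip{\lambda(s)f_1}{f_2}=\Phi_n(|s|)$, where
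\[
\Phi_n(t)=\int_X\chi\bigl(d(w,o)-\tfrac n2\bigr)\,\chi\bigl(d(w,\exp(tH)o)-\tfrac n2\bigr)\,dw.
\]
Let $|t-n|\le1$. The integrand equals $1$ on the unit ball about $\exp(tH/2)o$, and by (H1) its support has bounded diameter. By \eqref{trace}, $F(d(w,\exp(tH)o))$ is a combination of a fixed finite set of exponentials in $t$, with nonnegative coefficients. Its logarithm therefore has bounded $t$-derivatives of each positive order, and so does $d(w,\exp(tH)o)$ wherever it is at least $1$. It follows that $\Phi_n\gtrsim1$ and $|\Phi_n^{(j)}|\le C_j$ on $[n-1,n+1]$, uniformly in $n$. Put
\[
\psi_n(t)=\eta(t-n)/\Phi_n(t),\qquad\varphi_n(v,l,s)=\psi_n(|s|)\,\tilde\varphi(v,l,s).
\]
For $n\le1$ the required bound follows from \eqref{ext}. For $n\ge2$ we have $\|\psi_n\|_{C^\ell}\lesssim1$.

Let $(x,y)\in R_n(z,a)$. By (H1), the integrand in \eqref{ind} vanishes unless $\tau o$ is near the midpoint of $[x,y]$, and $z$ is near a point of $[x,y]$ at distance $a+O(1)$ from $x$. We may therefore restrict the integral to those $\tau$ with $\tau o\in B$, where $B=B(z,|a-n/2|+C_2)$, and impose the conditions \eqref{far}.

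Suppose that $a\le n/2$. The factor $f_1(t_x^{-1}\tau)$ then has squared $L^2$-norm $\lesssim\operatorname{vol}B\lesssim e^{2\rho|a-n/2|}$. The factor $f_2(t_y^{-1}\tau)$ is supported over $B\cap B(y,n/2+3)$. These two radii add up to at most $d(y,z)+O(1)$, by \eqref{far}, so this factor has bounded $L^2$-norm by (H1). The case $a\ge n/2$ is symmetric. Fact~\ref{F1} gives $M_a\lesssim e^{\rho|a-n/2|}\|\varphi\|_{\cb}$. Since $\sum_{a=0}^ne^{\rho|a-n/2|}\lesssim e^{\rho n/2}$, Lemma~\ref{shell} completes the proof. \qed

\section{Upper bounds for connected Lie groups}

The following proposition reduces a general group to the setting of Section~3.

\begin{prop}\label{model}
Let $G$ be a connected Lie group. There is a group $L=S_1\times\dots\times S_m\times L_0$, acting linearly on a vector space $V$, with the following properties.
\begin{enumerate}
\item[(a)] Each $S_i$ is connected, with Lie algebra $\fr s_i$ and finite center, and $L_0$ is a connected amenable Lie group.
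\item[(b)] As modules over $\bigoplus\fr s_i$, the spaces $V$ and $\fr r$ differ only by trivial summands.
\item[(c)] For each compact $E\subset G$ there is a compact $E'\subset L$, with the same image in $\bar G$, such that $\Lambda(G,E)\le\|\varphi\|_{\cb}$ whenever $\varphi\in\cE(V\rtimes L)$ and $\varphi(0,\cdot)=1$ near $E'$.
\end{enumerate}
\end{prop}

We first use it to finish the proof of the Main Theorem, and then prove it.

\subsection{Proof of the Main Theorem}
The lower bounds in (ii) and (iii) were proved in Section~2. For the upper bounds, apply Proposition~\ref{model} to the set $UEU$. Write $S_J=\prod_{i\in J}S_i$. Suppose that we have $\varphi\in\cE(V\rtimes S_J)$ with $\varphi(0,\cdot)=1$ near the projection of $E'$. By \eqref{ext} and Fact~\ref{F3}, we can adjoin the factor $L_0$ at the cost of a factor $1+\epsilon$. The groups $S_i$ with $i\notin J$ act trivially on $V$, so they are direct factors of $V\rtimes L$. On each of them we take a cut-off function in $\cD(S_i)$ of norm at most $\Lambda(\bar S_i)+\epsilon$. Therefore
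\begin{equation}\label{red}
\Lambda(G,UEU)\le\|\varphi\|_{\cb}\prod_{i\notin J}\Lambda(\bar S_i).
\end{equation}
Note also that $r(UEU)\le r(E)+O(1)$, and likewise for $\kappa$.

\smallskip\emph{Part} (i). If $J$ is empty, take $\varphi(v)=e^{-|v|^2}$, which has norm $1$. This gives $\Lambda(G)\le\prod\Lambda(\bar S_i)$. For the converse, let $S'$ be the simply connected group whose Lie algebra is the sum of the $\fr s_i$ with $\Lambda(\bar S_i)>1$. These are of the types $\fr{sp}(1,n)$ and $\fr f_{4(-20)}$, so $S'$ has finite center. The homomorphism $S'\to G$ is proper, because its composition with $G\to\bar G$ is. It thus has closed image and finite kernel, and $\Lambda(G)\ge\Lambda(S')=\prod\Lambda(\bar S_i)$.

\smallskip\emph{Part} (ii). Start from $e^{-|v|^2}$ and adjoin the groups $S_i$, $i\in J$, one at a time by \eqref{ext}. Take for $f_1$ a fixed probability density supported where $|\tau|_i\le1$, and for $f_2$ the characteristic function of $\{|\tau|_i\le r(UEU)+2\}$. Volumes of balls grow at most exponentially, so $\|\varphi\|_{\cb}\lesssim e^{Cr(E)}$.

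\smallskip\emph{Part} (iii). Let $I=\{i\in J:\gamma_i<\rho_i\}$. We claim that the factors indexed by $I$ act on complementary subspaces of $V$. Let $i,j\in I$ be distinct, and let $(y,y')$ run over the joint eigenvalues of $H_i$ and $H_j$ on $V$. Since $2\kappa_i=\gamma_i$ and $2\kappa_j=\gamma_j$, inequality \eqref{super} says that $\sum|y\pm y'|\ge\sum(|y|+|y'|)$ for both signs. Hence $yy'=0$ in every case, that is, $H_iH_j=0$ on $V$. The $\fr s_i$-module $H_jV$ is killed by $H_i$, hence by the simple algebra $\fr s_i$. So the $\fr s_j$-module $V_i=\fr s_iV$ is killed by $H_j$, hence by $\fr s_j$. By complete reducibility $V=V_0\oplus\bigoplus_{i\in I}V_i$, where $V_0$ is fixed by all the $S_i$ with $i\in I$, and
\[
V\rtimes\prod_{i\in I}S_i=V_0\times\prod_{i\in I}(V_i\rtimes S_i).
\]

Let $\mathbf n=(n_i)_{i\in J}$ be a family of nonnegative integers. On the last group, form the tensor product of a Gaussian on $V_0$ and the functions $\varphi_{n_i}$ of Proposition~\ref{PA}. Then adjoin the groups $S_i$, $i\in J\setminus I$, one at a time by Proposition~\ref{PB}. This produces $\varphi_{\mathbf n}\in\cE(V\rtimes S_J)$ with
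\begin{equation}\label{pieces}
\varphi_{\mathbf n}(0,s)=\prod_{i\in J}\eta(|s|_i-n_i),\qquad
\|\varphi_{\mathbf n}\|_{\cb}\lesssim\prod_{i\in I}(1+n_i)\,\exp\Bigl(\sum_{i\in J}\kappa_in_i\Bigr).
\end{equation}
Let $\varphi$ be the sum of the $\varphi_{\mathbf n}$ with $\sum\kappa_in_i\le\kappa(UEU)+2\sum\kappa_i$. Then $\varphi(0,\cdot)=1$ near the projection of $E'$. There are $\lesssim(1+\kappa(E))^m$ terms, each of norm $\lesssim(1+\kappa(E))^me^{\kappa(E)}$. Now use \eqref{red}. \qed

\subsection{Splitting an extension by a vector group}
The proof of Proposition~\ref{model} uses two lemmas. The first shows that the Schur norm can be computed locally.

\begin{lem}\label{local}
Let $x\mapsto\bar x$ be a continuous homomorphism of a Lie group $G$ onto a connected Lie group $L$. Given a compact $\Sigma\subset L$ and $\epsilon>0$, there is a compact $\Omega'\subset L$ with the following property. If $\varphi$ is continuous on $G$ and $\varphi(x)=0$ for $\bar x\notin\Sigma$, then $\|\varphi\|_{\cb}$ is at most $1+\epsilon$ times the Schur norm of the restriction of $\varphi(y^{-1}x)$ to $\{\bar x,\bar y\in\Omega'\}$.
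\end{lem}

\begin{proof}
Write $L=P\Omega$ as in \eqref{POm}, and $\bar x=p_x\omega_x$. Take $f_1,f_2$ from Fact~\ref{F3} for the set $P\cap\Omega\Sigma\Omega^{-1}$, which contains $p_y^{-1}p_x$ whenever $\varphi(y^{-1}x)\ne0$. Put $\Omega'=(\supp f_1\cup\supp f_2)^{-1}\Omega$. Then
\[
\varphi(y^{-1}x)=\int_Pf_1(p_x^{-1}p)f_2(p_y^{-1}p)\,\bigl[1_{p\Omega'}(\bar x)\,1_{p\Omega'}(\bar y)\,\varphi(y^{-1}x)\bigr]\,dp.
\]
By left invariance, the Schur norm of the bracket does not depend on $p$. Apply Fact~\ref{F1}.
\end{proof}

\begin{lem}\label{split}
Let $V\cong\R^d$ be a closed normal subgroup of a connected Lie group $G$, and let $L=G/V$ act on $V$ by conjugation. Let $E\subset G$ be compact. Suppose that $\varphi\in\cE(V\rtimes L)$, and that $\varphi(0,\cdot)=1$ near the image of $E$. Then for each $\epsilon>0$ some function in $\cD(G)$ equals $1$ near $E$ and has $\cb(G)$-norm at most $\|\varphi\|_{\cb(V\rtimes L)}+\epsilon$.
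\end{lem}

\begin{proof}
As $V$ is contractible, there is a smooth section $s:L\to G$. Define the smooth map $c:L\times L\to V$ by $s(l')^{-1}s(l)=c(l,l')\,s(l'^{-1}l)$. Take $\chi\in\cD(V)$ equal to $1$ near $0$, and for $\delta>0$ define $\varphi_\delta\in\cD(G)$ by
\[
\varphi_\delta(v\,s(l))=\chi(\delta^2v)\,\varphi(\delta v,l).
\]
If $x=(\delta^{-1}v)s(l)$ and $y=(\delta^{-1}v')s(l')$, then $\varphi_\delta(y^{-1}x)=F_\delta(l,l')(v-v')$, where
\[
F_\delta(l,l')(v)=\chi(\delta w)\,\varphi(w,l'^{-1}l),\qquad w=l'^{-1}v+\delta\,c(l,l').
\]
As $\delta\to0$, $F_\delta\to F_0$ in $C^\infty(L\times L;\cS(V))$, and $F_0(l,l')(v-v')$ is the kernel of $\varphi$ on $V\rtimes L$. The supports of all the $\varphi_\delta$ lie over one compact subset of $L$. Lemma~\ref{local} and Fact~\ref{F2} therefore give
\[
\limsup_{\delta\to0}\|\varphi_\delta\|_{\cb(G)}\le\|\varphi\|_{\cb(V\rtimes L)}.
\]
Finally, $\varphi_\delta(x)\to\varphi(0,\bar x)$ in $C^\infty(G)$. Choose $u\in\cD(G)$ equal to $1$ near $E$ and supported where $\varphi(0,\bar x)=1$. Then $(1-\varphi_\delta)u\to0$ in $\cD(G)$, hence in $A(G)$. For small $\delta$ the function $\varphi_\delta+(1-\varphi_\delta)u$ has the required properties.
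\end{proof}

\subsection{Proof of Proposition~\ref{model}}
First we enlarge the center. The center $Z(G)$ of a connected Lie group is compactly generated (see \cite[Ch.~XVI]{Ho}), so it has a discrete cocompact subgroup $D$ with an isomorphism $\iota:D\to\Z^d$. The group $G$ is a closed subgroup of the connected Lie group
\[
G'=(G\times\R^d)/\{(z,-\iota(z)):z\in D\},
\]
whose Lie algebra is $\fr g\oplus\R^d$. The quotient of $Z(G')$ by the image of $\R^d$ is the compact Lie group $Z(G)/D$, so $Z(G')$ has finitely many components. Multipliers restrict from $G'$ to $G$. We may therefore assume that $Z(G)$ has finitely many components.

Next we define $L$. Let $N$ be the nilradical; it contains the identity component of $Z(G)$. The Lie algebra of $G/N$ is $\fr s\oplus\fr r/\fr n$, with $\fr r/\fr n$ central. Let $S_i$ and $L_0$ be the analytic subgroups of $G/N$ corresponding to $\fr s_i$ and $\fr q/\fr n$. They commute with one another, and $L_0$ is amenable. Let $\tilde S_i$ be the universal cover of $S_i$. Since linear semisimple groups have finite center, a subgroup of finite index in $Z(\tilde S_i)$ maps into $Z(G)$. A further subgroup of finite index then maps into $N$. So $S_i$ has finite center, and the product map from $L=S_1\times\dots\times S_m\times L_0$ onto $G/N$ has finite central kernel. Let $E'$ be the inverse image in $L$ of the image of $E$.

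Now we define $V$. A test function on $G/T_0$, where $T_0$ is the maximal compact subgroup of $N$, lifts to a test function on $G$ with the same $\cb$-norm. We replace $G$ and $N$ by $G/T_0$ and $N/T_0$. This leaves $G/N$ unchanged and makes $N$ simply connected. Let $N=N_1\supset\dots\supset N_{k+1}=\{e\}$ be the descending central series. Each $V_j=N_j/N_{j+1}$ is a vector group on which $G/N$ acts linearly. Put $V=V_1\oplus\dots\oplus V_k$. Properties (a) and (b) are clear.

For (c), consider the groups
\[
G^{(j)}=(V_{j+1}\oplus\dots\oplus V_k)\rtimes(G/N_{j+1}),\qquad0\le j\le k,
\]
and let $E_j$ be the image of $E$ in the subgroup $G/N_{j+1}$. Thus $G^{(0)}=V\rtimes(G/N)$ and $G^{(k)}=G$. The subgroup $V_j$ of $G/N_{j+1}$ acts trivially on $V_{j+1}\oplus\dots\oplus V_k$. Hence it is normal in $G^{(j)}$, and
\[
V_j\rtimes(G^{(j)}/V_j)=G^{(j-1)}.
\]
Given $\varphi$ as in (c), average it over the finite kernel of $L\to G/N$ to obtain a function in $\cE(V\rtimes(G/N))$. Lemma~\ref{split}, applied to $V\subset G^{(0)}$, replaces this by a test function equal to $1$ near $E_0$. Then apply the lemma to $V_j\subset G^{(j)}$ and $E_j$, for $j=1,\dots,k$ in turn. We arrive at a function in $\cD(G)$, equal to $1$ near $E$, of norm at most $\|\varphi\|_{\cb}+(k+1)\epsilon$. \qed

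\section{The exact order for a family of semidirect products}

We prove Theorem~\ref{exact}. Here $K$ is compact, $\kappa_1=\rho/2$, and the set $I$ of Section~4.1 is empty. Proposition~\ref{model} and \eqref{pieces} give
\[
\Lambda(G,E)\lesssim\sum_{0\le n\le t+2}e^{\rho n/2}\lesssim e^{\rho t/2}.
\]
For the lower bound we make an explicit choice of $T$ in Lemma~\ref{states}. It comes from the following lemma, which is where the hypothesis $\gamma>2\rho$ is needed.

\begin{lem}\label{povm}
There is a weakly countably additive map $\Theta$ from the Borel subsets of $S$ to the positive elements of $VN(N)$ such that $\Theta(S)=1$ and $\theta_s(\Theta(A))=\Theta(sA)$ for $s\in S$.
\end{lem}

\begin{proof}
Take a Malcev basis $Z_1,\dots,Z_d$ of $\fr n$, and put
\[
b=\prod_{j=1}^d\int\eta(\tau)\,\lambda(\exp\tau Z_j)\,d\tau.
\]
Then $b$ is convolution by a function $f\in C_c(N)$. Each factor is injective, because $\lambda$ restricts to a multiple of the regular representation of $\exp\R Z_j$ and $\hat\eta\ne0$ almost everywhere. So $b$ is injective.

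Define $\mathcal W$ from $L^2(N)$ to $L^2(S;L^2(N))$ by $(\mathcal W\xi)(s)=\theta_s(b)\xi$, on its maximal domain. This operator is closed and injective. For $\xi\in C_c(N)$, estimate \eqref{coef} gives
\[
\|\theta_s(b)\xi\|^2=\ip{\sigma(s)(f^**f)}{\xi*\xi^*}\le C_\xi\,e^{-\gamma|s|},
\]
which is integrable on $S$ since $\gamma>2\rho$. So $\mathcal W$ is densely defined, and the partial isometry $\mathcal W_0$ in its polar decomposition is an isometry. The operator $\mathcal W$ intertwines each right translation $R$ on $L^2(N)$ with $1\otimes R$, and it intertwines $\sigma(s)$ with $\lambda_S(s)\otimes\sigma(s)$. The same is then true of $\mathcal W_0$. Hence $\Theta(A)=\mathcal W_0^*(1_A\otimes1)\mathcal W_0$ has the stated properties.
\end{proof}

Let $\varphi\in A(G)$ equal $1$ on $\{s\in S:|s|=t\}$. Its average $\dot\varphi$ over left and right translations by $K$ has the same property. Since $G=PK$ with $P$ amenable, we have $\dot\varphi(y^{-1}x)=\dot\varphi(p_y^{-1}p_x)$ for suitable $p_x,p_y\in P$. Hence $\|\dot\varphi\|_{\cb}\le\|\varphi\|_{MA}$, as in \cite[Prop.~1.6]{CH}.

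For $g\in S$ put $A_g=\{s\in S:|gs|\le|s|\}$, so that $g(S\setminus A_g)\subset A_{g^{-1}}$. Apply Lemma~\ref{states} to $\dot\varphi/\|\varphi\|_{MA}$, with $T=\Theta(A_g)$. This gives probability measures $\alpha\circ\Theta$ and $\beta\circ\Theta$ on $S$, independent of $g$, such that
\begin{equation}\label{last}
\|\varphi\|_{MA}^{-2}\le2\,\alpha(\Theta(A_g))+2\,\beta(\Theta(A_{g^{-1}}))\qquad\text{if }|g|=t.
\end{equation}
Choose $g=k\exp(tH)k'$ with $k,k'$ independent and uniform in $K$. Then $go$ and $g^{-1}o$ are both uniformly distributed on the sphere of radius $t$ about $o$.

Fix $s\in S$, and put $x=so$ and $y=g^{-1}o$. The event $s\in A_g$ means that $d(x,y)\le|x|$, so the Gromov product $\frac12(|x|+|y|-d(x,y))$ is at least $t/2$. By thinness of triangles, the midpoint of $[o,y]$ is then within a bounded distance of the point of $[o,x]$ at distance $t/2$ from $o$. This midpoint is uniformly distributed on the sphere of radius $t/2$, whose area is comparable to $e^{\rho t}$ for $t\ge1$. So the event has probability $\lesssim e^{-\rho t}$, uniformly in $s$. The same bound holds for the event $s\in A_{g^{-1}}$. Averaging \eqref{last} over $g$ and using Fubini's theorem, we obtain $\|\varphi\|_{MA}^{-2}\lesssim e^{-\rho t}$. This proves Theorem~\ref{exact}. \qed

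\begin{thebibliography}{99}
\bibitem{B} B.-O. Battseren, \emph{On the growth of Fourier multipliers}, J. Noncommut. Geom. (2024), DOI 10.4171/JNCG/551; arXiv:2011.00146.
\bibitem{BK} Y. Benoist and T. Kobayashi, \emph{Tempered reductive homogeneous spaces}, J. Eur. Math. Soc. 17 (2015), 3015--3036.
\bibitem{BF} M. Bo\.zejko and G. Fendler, \emph{Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group}, Boll. Un. Mat. Ital. A (6) 3 (1984), 297--302.
\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CDSW} M. Cowling, B. Dorofaeff, A. Seeger and J. Wright, \emph{A family of singular oscillatory integral operators and failure of weak amenability}, Duke Math. J. 127 (2005), 429--486.
\bibitem{CH} M. Cowling and U. Haagerup, \emph{Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one}, Invent. Math. 96 (1989), 507--549.
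\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.
\bibitem{D} B. Dorofaeff, \emph{The Fourier algebra of $\SL\rtimes\R^n$, $n\ge2$, has no multiplier bounded approximate unit}, Math. Ann. 297 (1993), 707--724.
\bibitem{GV} R. Gangolli and V. S. Varadarajan, \emph{Harmonic analysis of spherical functions on real reductive groups}, Springer, 1988.
\bibitem{Hst} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. 37 (1975), 271--283.
\bibitem{H} U. Haagerup, \emph{Group $C^*$-algebras without the completely bounded approximation property}, J. Lie Theory 26 (2016), 861--887.
\bibitem{HKL} U. Haagerup, S. Knudby and T. de Laat, \emph{A complete characterization of connected Lie groups with the Approximation Property}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 927--946.
\bibitem{HL} U. Haagerup and T. de Laat, \emph{Simple Lie groups without the Approximation Property}, Duke Math. J. 162 (2013), 925--964.
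\bibitem{Ho} G. Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.
\bibitem{J} P. Jolissaint, \emph{A characterization of completely bounded multipliers of Fourier algebras}, Colloq. Math. 63 (1992), 311--313.
\bibitem{K1} S. Knudby, \emph{Weak amenability and simply connected Lie groups}, Kyoto J. Math. 56 (2016); arXiv:1505.00984.
\bibitem{K2} S. Knudby, \emph{Weak amenability of Lie groups made discrete}, arXiv:1612.04280.
\bibitem{LS} V. Lafforgue and M. de la Salle, \emph{Noncommutative $L^p$-spaces without the completely bounded approximation property}, Duke Math. J. 160 (2011), 71--116.
\bibitem{O1} N. Ozawa, \emph{Weak amenability of hyperbolic groups}, Groups Geom. Dyn. 2 (2008), 271--280.
\bibitem{O2} N. Ozawa, \emph{Examples of groups which are not weakly amenable}, Kyoto J. Math. 52 (2012), 333--344.
\bibitem{Pier} J.-P. Pier, \emph{Amenable locally compact groups}, Wiley, 1984.
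\end{thebibliography}

\end{document}
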